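\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf On the convergence of the value in the noisy min-max game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players take turns moving a token down a $d$-ary tree with independent edge weights. One maximizes the sum of the weights traversed and the other minimizes it. For weights uniform on $\{-1,1\}$, Angel, Ray and Spinka [arXiv:2605.11539] showed that the value $V_n$ of the $n$-round game converges in distribution for $d\ge3$ and almost surely for large $d$. They left the binary tree open. We prove almost sure convergence for every $d\ge2$. The probability that $V_n$ differs from its limit is exponentially small for $d\ge3$ and asymptotic to a constant times $1/n$ for $d=2$. For bounded weights with a bounded density, we show that the centered value converges almost surely. Its error has order $1/n$ and, after rescaling, tends in law to the difference of two independent logistic variables.
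\end{abstract}

\section{Introduction and main results}

The value of a finite two-player zero-sum game of perfect information is found by taking maxima and minima on alternate levels of its game tree. Random game trees have long served as test cases for search algorithms, see Knuth and Moore \cite{KM}. In a realistic model, positions with a long common history should have similar payoffs. The simplest way to achieve this is to put random weights on the edges and to pay the sum of the weights along the path played. The payoffs then form a branching random walk, and the question is whether its minimax value settles down as the players look further ahead.

\medskip \textsc{Results in the literature.}
For independent and identically distributed payoffs at the leaves, Pearl \cite{Pearl} showed that the value tends to a constant. Ali Khan, Devroye and Neininger \cite{ADN} found its fluctuations, and Martin and Stasi\'nski \cite{MS} treated Galton--Watson trees. Additive edge weights, known as the incremental model, appear in the work of Newborn \cite{Newborn} and Nau \cite{Nau}. Devroye and Kamoun \cite{DK} proved a law of large numbers for the value under Bernoulli weights.

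The closest work is that of Angel, Ray and Spinka \cite{ARS}, who take weights uniform on $\{-1,1\}$ and call the model the noisy min-max game. They prove convergence in distribution for $d\ge3$ and almost sure convergence for large $d$. For $d=2$ the distributional recursion has a continuum of fixed points. In that case they leave even convergence in distribution open, and support it by numerical computations.

\medskip \textsc{Probabilistic model.}
Fix $d\ge2$. The edges of the infinite rooted $d$-ary tree carry independent weights with a common law $\mu$ on a bounded interval $[-L,L]$. A token starts at the root. In each round, Max moves it to a child of its position, and then Min does the same. After $n$ rounds, Min pays Max the sum of the $2n$ weights traversed. Both players see all weights. The values $V_n$, $n\ge0$, of these games are defined on the same tree. They satisfy $V_0=0$ and
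\begin{equation}\label{rec}
V_{n+1}=\max_{i\le d}\Big(X_i+\min_{j\le d}\big(X_{ij}+V_n^{ij}\big)\Big),
\end{equation}
where $X_i,X_{ij}$ are the weights on the first two levels and $V_n^{ij}$ is the value in the subtree rooted at the grandchild $ij$. Let $X,X'$ be independent with law $\mu$, and put
\[
\varphi(s)=s^d,\qquad \psi(s)=1-(1-s)^d,\qquad Ku(x)=\E\,u(x-X),\qquad Tu=\varphi\big(K\psi(Ku)\big).
\]
The distribution function of $V_n$ is $u_n=T^n\I_{[0,\infty)}$. The map $T$ commutes with translations and preserves the order of $[0,1]$-valued functions.

\medskip \textsc{Main results.}
The first theorem settles the convergence problem of \cite{ARS} for all degrees.

\begin{thm}\label{thm:signs}
Let $\mu$ be uniform on $\{-1,1\}$. For every $d\ge2$, the sequence $V_n$ converges almost surely to a finite random variable $V$.
\begin{itemize}
\item[(a)] If $d=2$, there is a constant $c_2\in(0,\infty)$ such that
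\[
\Prob(V_n\ne V)\sim \frac{c_2}{n}.
\]
Nevertheless, $\sup_x|\Prob(V_n\le x)-\Prob(V\le x)|$ tends to zero exponentially fast. The limit law satisfies $\Prob(V\le x+2)=1-\big(1-\sqrt{\Prob(V\le x)}\big)^2$ for $x\in2\Z$.
\item[(b)] If $d\ge3$, then $\Prob(V_n\ne V)$ tends to zero exponentially fast.
\end{itemize}
\end{thm}

Thus, on the binary tree, the value changes only finitely often, but the time of the last change has infinite mean. For continuous weights the rate $1/n$ occurs in every degree, and the limit law of the error is universal.

\begin{thm}\label{thm:dens}
Let $d\ge2$, and let $\mu$ have bounded support and a bounded density. There are constants $v\in\R$ and $\kappa>0$ such that $V_n-vn$ converges almost surely to a random variable $V$ with a continuous positive density, and, in distribution,
\[
\kappa n\,(V_n-vn-V)\to \mathcal L_1-\mathcal L_2 .
\]
Here $\mathcal L_1,\mathcal L_2$ are independent with distribution function $1/(1+e^{-x})$. Moreover, $\E|V_n-vn-V|\sim 2/(\kappa n)$.
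\end{thm}

The constants $\kappa$ and $c_2$ are given in \eqref{kappa} and \eqref{c2}.

\medskip \textsc{A limit theorem near a smooth fixed point.}
Theorem \ref{thm:signs}(a) and Theorem \ref{thm:dens} are cases of one statement. If the weights take the values $\pm1$, let $\Lambda=2\Z$ and let $\lambda$ be counting measure on $\Lambda$. Otherwise, let $\Lambda=\R$ and let $\lambda$ be Lebesgue measure.

\begin{prop}\label{prop:main}
Assume the following.
\begin{itemize}
\item[\textbf{W1.}] There is a distribution function $F$ on $\R$ with $TF=F$ whose derivative is continuous, strictly positive and tends to zero at $\pm\infty$.
\item[\textbf{W2.}] For every bounded interval $I$ and all large $m$, the law of the sum of $2m$ independent weights dominates a positive multiple of $\lambda$ restricted to $I\cap\Lambda$.
\end{itemize}
Then $F$ can be replaced by one of its translates so that
\begin{itemize}
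\item[(i)] $\sup_{x\in\Lambda}|u_n(x)-F(x)|$ tends to zero exponentially fast.
\end{itemize}
Further, there are $\kappa>0$ and, on an extension of the probability space, a random variable $W$ with distribution function $F$, such that each of the two families of functions
\begin{equation}\label{defe}
e_n^\delta(x)=\Prob(V_n\le x<W-\delta)\qquad\text{and}\qquad e_n^\delta(x)=\Prob(W+\delta\le x<V_n),\qquad x\in\Lambda,
\end{equation}
has the following properties.
\begin{itemize}
\item[(ii)] For fixed $\delta>0$, $e_n^\delta$ tends to zero exponentially fast, uniformly and in $L_1(\lambda)$.
\item[(iii)] For fixed $y\ge0$, uniformly and in $L_1(\lambda)$,
\[
n\,e_n^{y/n}\to\frac{y}{e^{\kappa y}-1}\,F',
\]
where the fraction is read as $1/\kappa$ for $y=0$.
\end{itemize}
\end{prop}

\medskip \textsc{Tools in the proof -- the disagreement function.}
Since all translates of $F$ are fixed points, the derivative of $T$ at $F$ has the eigenvalue one. We show that the rest of its spectrum lies in a smaller disc and deduce (i) by sliding translates of $F$ against $u_n$. This follows the pattern of the stability theory for bistable fronts, see Fife and McLeod \cite{FM}, Lui \cite{Lui} and Chen \cite{Chen}.

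To pass from distributions to paths, we play two games on the same weights with different terminal payoffs. This is the bivariate method of Aldous and Bandyopadhyay \cite{AB}. The probabilities \eqref{defe} that the games disagree obey a concave recursion, a feature that was used for trees without edge weights in \cite{MS}. Here the linear part of the recursion is critical, so the quadratic part decides. We find that $e_n^\delta$ is close to $s_nF'$, where $s_{n+1}-s_n\approx-\kappa s_n(s_n+\delta)$. For $\delta=0$ this gives the rate $1/n$, as in Kolmogorov's estimate for critical branching processes, which is too slow for the Borel--Cantelli lemma. Any margin $\delta>0$ makes the decay exponential, and margins of order $1/n$ produce the logistic law.

Theorem \ref{thm:signs}(b) is proved separately in Section \ref{sec:pinned}. The argument uses a few numerical inequalities, all of which can be checked by hand.

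\section{Proof of Theorems \ref{thm:signs} and \ref{thm:dens}}

\subsection{Preliminaries}\label{sec:pre}

In this subsection and the next we assume \textbf{W1} and \textbf{W2}. We regard $T$ as a polynomial map on the space of bounded Borel functions on $\Lambda$ with the supremum norm $\|\cdot\|$. (For $\Lambda=2\Z$, the operator $K$ maps functions on the even integers to functions on the odd integers and back.) Each translate $F_\theta=F(\cdot+\theta)$, $\theta\in\R$, satisfies \textbf{W1}, and its restriction to $\Lambda$ is a fixed point. The letter $C$ denotes constants that may change from line to line.

Let $f=\varphi\circ\psi$. Then $F(x-2L)\le f(F(x))\le F(x+2L)$ and $f'(0)=f'(1)=0$. Hence both tails of $F$ decay at least exponentially.

Put $G=K\psi(KF)$. The derivative of $T$ at $F$ is the positive operator
\begin{equation}\label{defA}
Ah=\varphi'(G)\,Bh,\qquad\text{where}\quad Bh=K\big[\psi'(KF)\,Kh\big].
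\end{equation}
Equivalently,
\[
Ah(x)=\E\big[\omega(x,X)\,h(x-X-X')\big],\qquad \omega(x,z)=\varphi'(G(x))\,\psi'(KF(x-z)).
\]
The function $\omega$ is continuous and positive, and it tends to zero as $|x|\to\infty$, uniformly in $|z|\le L$. Differentiating $TF=F$ gives $AF'=F'$.

\begin{lem}\label{lem:gap}
There are $\rho<1$ and a finite measure $\pi$ on $\Lambda$ of full support such that $\pi(F')=1$, $\pi A=\pi$ and
\[
\|A^nh-\pi(h)F'\|\le C\rho^n\|h\|\qquad\text{for all bounded Borel functions }h.
\]
\end{lem}

\begin{proof}
The formula $Ph=A(F'h)/F'$ defines a Markov kernel on $\Lambda$. Its steps are bounded, and $\omega$ and $F'$ are bounded above and below on compact sets. By \textbf{W2}, for every bounded interval $I$ and all large $m$, the measures $P^m(x,\cdot)$, $x\in I\cap\Lambda$, dominate a common positive multiple of $\lambda$ on $I\cap\Lambda$. So $P$ is $\lambda$-irreducible and aperiodic, and bounded sets are small.

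The function $\mathcal V=1/F'$ is bounded away from zero. Since $A1$ vanishes at infinity,
\[
P\mathcal V=(A1)\mathcal V\le \tfrac12\mathcal V+C\I_I
\]
for some bounded interval $I$. For an irreducible aperiodic kernel, such a drift inequality towards a small set implies $\mathcal V$-uniform ergodicity \cite[Theorem 16.0.1]{MT}. That is, there is an invariant probability measure $\varpi$ with $\varpi(\mathcal V)<\infty$, and $|P^ng-\varpi(g)|\le C\rho^n\mathcal V$ whenever $|g|\le\mathcal V$. The minorization shows that $\varpi$ has full support. Take $\pi(h)=\varpi(h/F')$.
\end{proof}

\begin{lem}\label{lem:local}
If $\|h\|$ is small enough, then $T^n(F+h)$ converges in norm, exponentially fast, to a translate $F_{\theta(h)}$. As $\|h\|\to0$, we have $\theta(h)=\pi(h)+o(\|h\|)$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1/2]$, and choose $m$ such that $C\rho^m\le\eps/2$ in Lemma \ref{lem:gap}. The map $T^m$ is continuously differentiable and $F'$ is uniformly continuous. Thus, as $(\theta,h)\to0$,
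\[
T^m(F_\theta+h)=F_\theta+A^mh+o(\|h\|),\qquad F_{\theta+\pi(h)}=F_\theta+\pi(h)F'+o(\|h\|).
\]
For $(\theta,h)$ near zero it follows that $T^m(F_\theta+h)=F_{\theta+\pi(h)}+\tilde h$ with $\|\tilde h\|\le\eps\|h\|$. Starting from $\theta=0$ and a small $h_0=h$, induction gives
\[
T^{mk}(F+h)=F_{\theta_k}+h_k,\qquad \|h_k\|\le\eps^k\|h\|,\qquad \theta_k=\sum_{i<k}\pi(h_i).
\]
So $\theta_k$ converges exponentially fast to a limit within $2\eps\,\pi(1)\|h\|$ of $\pi(h)$. The times between multiples of $m$ are covered because $T$ is locally Lipschitz. Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

Both lemmas apply to every translate of $F$, each with its own measure $\pi$.

\begin{proof}[Proof of Proposition \ref{prop:main}(i)]
For $k\in\Lambda$, the function $\max(u_0,F_k)$ is within $1-F(k)$ of $F_k$. Translations by elements of $\Lambda$ are isometries commuting with $T$, so Lemma \ref{lem:local} applies to this function when $k$ is large. It likewise applies to $\min(u_0,F_{-k})$. By monotonicity of $T$, there are $\theta_-,\theta_+$ such that, uniformly on $\Lambda$,
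\begin{equation}\label{sandwich}
F_{\theta_-}-o(1)\le u_n\le F_{\theta_+}+o(1).
\end{equation}
The infimum of all $\theta$ with $\|(u_n-F_\theta)_+\|\to0$ is therefore finite. It is attained, as $F$ is uniformly continuous. Translating $F$, we may assume that it equals zero.

We claim that $\liminf\|u_n-F\|=0$. Otherwise there are $\eta>0$ and $x_n\in\Lambda$ with $u_n(x_n)\le F(x_n)-2\eta$ for all large $n$. By \eqref{sandwich}, the $x_n$ are bounded, and we pass to a subsequence along which they converge. Since $u_n$ is nondecreasing and $F$ is continuous, eventually $u_n\le F-\eta$ on a fixed set $I$ with $\pi(I)>0$. This set is a point if $\Lambda=2\Z$, and a short interval to the left of $\lim x_n$ if $\Lambda=\R$.

For $0<s<\eta$, the $[0,1]$-valued functions $w_n=\max(u_n,F-s\I_I)$ converge in norm to $F-s\I_I$ along the subsequence. Take $s$ small and then $n$ large. Lemma \ref{lem:local} gives $T^kw_n\to F_\theta$ as $k\to\infty$, with $\theta<0$. As $u_{n+k}\le T^kw_n$, this contradicts the choice of the infimum and proves the claim.

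Lemma \ref{lem:local} now applies to $u_n-F$ for some $n$, which gives (i).
\end{proof}

\subsection{The disagreement function}

From now on, $F$ is the translate in (i), and $\tau_n=\|u_n-F\|$. Since $TF=F$ on $\R$, Kolmogorov's extension theorem provides random variables $W_w$, indexed by the vertices $w$ of even depth, with two properties. First,
\[
W_w=\max_i\Big(X_{wi}+\min_j(X_{wij}+W_{wij})\Big).
\]
Second, for each $n$, the variables at depth $2n$ are independent, have distribution function $F$, and are independent of the weights on the first $2n$ levels. Let $W$ be the variable at the root. For every $n$, it is the value of the $n$-round game in which $W_w$ is added to the payoff at the final vertex $w$.

Let $\delta\ge0$, and let $(U_n,U_n')$ be either $(V_n,W-\delta)$ or $(W+\delta,V_n)$. Then $e_n(x)=e_n^\delta(x)=\Prob(U_n\le x<U'_n)$. Write $F+\alpha_n$ and $F+\beta_n$ for the distribution functions of $U_n$ and $U_n'$. In the two cases,
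\begin{equation}\label{cases}
(\alpha_n,\beta_n)=(u_n-F,\;F_\delta-F)\qquad\text{and}\qquad(\alpha_n,\beta_n)=(F_{-\delta}-F,\;u_n-F).
\end{equation}
In law, $(U_{n+1},U'_{n+1})$ arises from $d^2$ independent copies of $(U_n,U_n')$ by applying \eqref{rec} to both coordinates with the same weights.

Consider $d$ independent copies of any pair $(Y,Y')$, and put $e=\Prob(Y\le x<Y')$. Then
\begin{align*}
\Prob(\min Y_j\le x<\min Y'_j)&=\Prob(Y'>x)^d-\big(\Prob(Y'>x)-e\big)^d,\\
\Prob(\max Y_j\le x<\max Y'_j)&=\Prob(Y\le x)^d-\big(\Prob(Y\le x)-e\big)^d .
\end{align*}
With $G_n=K\psi(K(F+\alpha_n))$, we obtain the exact recursion
\begin{equation}\label{pair}
\tilde e_n=K\big[\psi(K(F+\beta_n+e_n))-\psi(K(F+\beta_n))\big],\qquad e_{n+1}=\varphi(G_n)-\varphi(G_n-\tilde e_n).
\end{equation}
Define the bounded bilinear maps
\[
Q_1(g,h)=-\varphi'(G)\,K\big[\psi''(KF)\,Kg\,Kh\big],\qquad Q_2(g,h)=\varphi''(G)\,Bg\,Bh,
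\]
and let $\eta_n=\|e_n\|+\|\alpha_n\|+\|\beta_n\|$. Taylor expansion of \eqref{pair} gives, in norm,
\begin{equation}\label{taylor}
e_{n+1}=Ae_n-Q_1\big(e_n,\tfrac12e_n+\beta_n\big)-Q_2\big(e_n,\tfrac12e_n-\alpha_n\big)+O\big(\eta_n^2\|e_n\|\big).
\end{equation}
In the same way, $T(F+h)=F+Ah+\frac12(Q_2-Q_1)(h,h)+O(\|h\|^3)$. Insert $h=F_\theta-F=\theta F'+o(\theta)$, for which the left-hand side is $F+h$. Applying $\pi$, dividing by $\theta^2$ and letting $\theta\to0$ shows that
\begin{equation}\label{kappa}
\kappa:=\pi\big(Q_2(F',F')\big)=\pi\big(Q_1(F',F')\big).
\end{equation}
This constant is positive, because $Q_2(F',F')>0$.

We split $e_n$ into a multiple of $F'$ and a remainder. Fix $\rho_1\in(\rho,1)$, and set
\[
|h|_*=\sum_{k\ge0}\rho_1^{-k}\|A^kh-\pi(h)F'\|,\qquad s_n=\pi(e_n),\qquad r_n=|e_n|_* .
\]
Lemma \ref{lem:gap} gives $\|h-\pi(h)F'\|\le|h|_*\le C\|h\|$ and $|Ah|_*\le\rho_1|h|_*$. Hence, by \eqref{taylor},
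\begin{equation}\label{rs}
r_{n+1}\le\rho_1r_n+C\eta_n(s_n+r_n),\qquad |s_{n+1}-s_n|\le C\eta_n(s_n+r_n).
\end{equation}
In particular, if $s_n>0$, $r_n\le s_n$ and $\eta_n$ is small enough, then $s_{n+1}>0$ and
\begin{equation}\label{cone}
\frac{r_{n+1}}{s_{n+1}}\le\rho_1\frac{r_n}{s_n}+C\eta_n .
\end{equation}

\begin{lem}\label{lem:zero}
Let $\delta=0$. Then $\|e_n\|\to0$, we have $s_n>0$ for all large $n$, and $r_n/s_n\to0$.
\end{lem}

\begin{proof}
Here $\|\alpha_n\|+\|\beta_n\|=\tau_n$. The function $\psi$ is concave, and $\varphi(g)-\varphi(g-e)\le\varphi'(g)e-e^d$ for $0\le e\le g$. So \eqref{pair} implies
\[
e_{n+1}\le Ae_n-\tilde e_n^{\,d}+C\tau_n .
\]
Applying $\pi$ and summing over $n$ yields $\sum_n\pi(\tilde e_n^{\,d})<\infty$. As $\pi$ is finite and $e_{n+1}\le d\,\tilde e_n$, we get $s_n\to0$. Iterating the last display and using Lemma \ref{lem:gap},
\[
\|e_{n+k}\|\le C\Big(s_n+\rho^k+\sum_{j\ge n}\tau_j\Big).
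\]
Thus $\|e_n\|\to0$ and $\eta_n\to0$.

Next we show that $s_n$ does not decay exponentially. Let $I$ be the intersection of $\Lambda$ with a bounded interval so large that $\pi(F'\I_I)>1/2$. By Lemma \ref{lem:gap}, $A^m(F'\I_I)\ge F'/2$ on $I$ for all large $m$. Fix such an $m$. The mean value theorem turns \eqref{pair} into
\[
e_{n+1}(x)=\E\big[\omega_n(x,X)\,e_n(x-X-X')\big],
\]
where $\omega_n\to\omega$ uniformly. The weights are bounded and $\omega$ is bounded below on compact sets. Therefore $e_{n+m}\ge\frac23A^me_n$ on $I$ for all large $n$, and so
\[
\inf_I\frac{e_{n+m}}{F'}\ge\frac13\inf_I\frac{e_n}{F'}.
\]
These infima are positive for large $n$. Indeed, $e_0$ is locally bounded away from zero on a half-line, and \eqref{pair} gives $e_{n+1}\ge(K[(Ke_n)^d])^d$. By \textbf{W2}, $\mu$ charges both $(-\infty,0)$ and $(0,\infty)$, so this half-line grows by a fixed length at each step. As $m$ can be arbitrarily large, we conclude that $s_n^{1/n}\to1$.

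If $r_n>s_n$ for all large $n$, then \eqref{rs} would force $r_n$, and with it $s_n$, to decay exponentially. Hence $r_n\le s_n$ for arbitrarily large $n$. From such an $n$ on, \eqref{cone} applies at every step and gives $r_n/s_n\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(ii) and (iii)]
Let $\eps>0$ be small, and let $\eta>0$ be small compared with $\eps$. Implied constants below do not depend on $\eps,\eta,\delta$ or $n$. By Lemma \ref{lem:zero}, there is $n_0$ such that, for $\delta=0$,
\[
0<s_{n_0}<\eta,\qquad r_{n_0}<\eps s_{n_0},\qquad \sum_{n\ge n_0}\tau_n<\eta .
\]
Since $\|e_{n_0}^\delta-e_{n_0}^0\|\le\delta\sup_\R F'$, these inequalities persist for $0\le\delta\le\delta_0$, for some $\delta_0\in(0,\eta)$. We also choose $\delta_0$ so that $\|F_\theta-F-\theta F'\|\le\eps|\theta|$ for $|\theta|\le\delta_0$.

We claim that $r_n\le\eps s_n$ and $0<s_n\le2\eta$ for all $n\ge n_0$ and $\delta\le\delta_0$. Suppose that this holds up to time $n$. Then $\eta_n\le C(s_n+\delta+\tau_n)\le C\eta$, so \eqref{cone} gives $s_{n+1}>0$ and $r_{n+1}\le\eps s_{n+1}$. Apply $\pi$ to \eqref{taylor}, and use \eqref{cases}, \eqref{kappa} and $\|e_n-s_nF'\|\le\eps s_n$. In both cases of \eqref{cases},
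\begin{equation}\label{logistic}
s_{n+1}=s_n\Big(1-\kappa\,(1+O(\eps))\,(s_n+\delta)+O(\tau_n)\Big).
\end{equation}
It follows that $s_{n+1}\le s_{n_0}e^{C\eta}\le2\eta$, which proves the claim.

In terms of $z_n=1/s_n$, relation \eqref{logistic} reads
\[
z_{n+1}=(1+O(\tau_n))\big(z_n+\kappa(1+O(\eps))(1+\delta z_n)\big).
\]
Put $\kappa_\pm=\kappa(1\pm C\eps)$. By induction, $e^{-C\eta}z_n^-\le z_n\le e^{C\eta}z_n^+$, where
\[
z_n^\pm=(1+\kappa_\pm\delta)^{n-n_0}z_{n_0}+\kappa_\pm\sum_{k=0}^{n-n_0-1}(1+\kappa_\pm\delta)^k .
\]
For fixed $\delta\in(0,\delta_0]$, we see that $\|e_n^\delta\|\le Cs_n$ decays exponentially. Larger values of $\delta$ are covered because $e_n^\delta$ decreases in $\delta$. For $\delta=y/n$, the initial value $z_{n_0}$ stays bounded as $n\to\infty$, so $z_n^\pm/n\to(e^{\kappa_\pm y}-1)/y$. Letting $\eps\to0$ proves the uniform convergence in (iii).

For the statements in $L_1(\lambda)$, note that \eqref{pair} implies
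\[
e_{n+1}(x)\le d^3\,\|e_n\|\,\Prob(U_n\le x+2L)\,\Prob(U_n'>x-2L).
\]
We have $|V_n|\le2Ln$ and $n\tau_n\to0$, and the tails of $F$ are integrable. For $\delta$ in a bounded set, the integral of the product of the two probabilities is therefore bounded. Its part over $\{|x|>R\}$ tends to zero as $n\to\infty$ and then $R\to\infty$. Together with the uniform estimates, including $\|e_{n-1}^{y/n}\|=O(1/n)$, this completes the proof.
\end{proof}

\subsection{Verification of the conditions in Proposition \ref{prop:main}}

We begin with the binary tree. The continuum of fixed points in this case is due to \cite{ARS}. We need it in the form of one smooth function, and include the short construction.

\begin{proof}[Proof of Theorem \ref{thm:signs} for $d=2$]
Condition \textbf{W2} is clear. The map $\sigma(s)=\sqrt{s(2-s)}$ is an increasing diffeomorphism of $(0,1)$ with $\sigma(s)>s$, $\sigma'(0+)=\infty$ and $\sigma'(1-)=0$. Choose a function $g$ on $[0,2]$ with a continuous positive derivative such that
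\[
g(0)=1/2,\qquad g(2)=\sigma(1/2),\qquad g'(2)=\sigma'(1/2)\,g'(0).
\]
Extend it to $\R$ by $g(x+2)=\sigma(g(x))$. Then $g$ and $F=g^2$ are distribution functions whose derivatives are continuous, positive and vanish at $\pm\infty$. By construction, $F(x+2)=\psi(g(x))$. Since $\varphi(s)+\psi(s)=2s$ for $d=2$,
\[
KF(x+1)=\tfrac12\big(F(x)+F(x+2)\big)=g(x).
\]
Hence $\psi(KF)=F(\cdot+1)$, so $K\psi(KF)=g$ and $TF=F$. This is \textbf{W1}.

Translate $F$ and take $W$ as in Proposition \ref{prop:main}. By (ii) and the Borel--Cantelli lemma, the following holds almost surely for every rational $x\in\Lambda$ and every rational $\delta>0$: for all large $n$,
\begin{equation}\label{BC}
W>x+\delta\ \Longrightarrow\ V_n>x,\qquad\qquad W\le x-\delta\ \Longrightarrow\ V_n\le x .
\end{equation}
Almost surely $W\notin2\Z$, so $V_n$ is eventually equal to $V=2\lceil W/2\rceil$. We have $\Prob(V\le x)=F(x)$ on $2\Z$, which gives the assertions about the distribution functions.

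For the first family in \eqref{defe}, $\sum_{x\in2\Z}(e_n^0(x)-e_n^2(x))=\Prob(V_n<V)$. For the second family, the same sum equals $\Prob(V_n>V)$. By (ii) and (iii),
\begin{equation}\label{c2}
n\,\Prob(V_n\ne V)\to c_2:=\frac2\kappa\sum_{x\in2\Z}F'(x)\in(0,\infty).
\end{equation}
This finishes the proof.
\end{proof}

For weights with a density, we obtain the fixed point from discounted games. The difficulty is to rule out distribution functions with a long plateau.

\begin{lem}\label{lem:wave}
Let $\mu$ have bounded support and a bounded density. There is $v\in\R$ such that \textbf{W1} and \textbf{W2} hold after $v/2$ has been subtracted from all weights.
\end{lem}

\begin{proof}
Both $\varphi$ and $\psi$ satisfy the Moore--Shannon inequality $s(1-s)g'(s)>g(s)(1-g(s))$ on $(0,1)$. For $\varphi$ it amounts to $d(1-s)>1-s^d$, and $\psi$ is symmetric to $\varphi$. The inequality passes to the composition $f$. As $f'(0)=f'(1)=0$, it follows that $f$ has a unique fixed point $p\in(0,1)$, that $f'(p)>1$, and that the iterates of $f$ tend to $0$ on $[0,p)$ and to $1$ on $(p,1]$.

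For a distribution function $u$, $q\in(0,1)$ and $M\ge1$, put
\[
\Delta u(x)=u(x+2L)-u(x-2L),\qquad N_{q,M}(u)=\inf_{x\in\R}\big(|u(x)-q|+M\Delta u(x)\big).
\]
Since $|u(x-X)-Ku(x)|\le\Delta u(x-X)$, averaging over $X$ gives
\begin{equation}\label{N1}
N_{q,M+1}(Ku)\ge N_{q,M}(u).
\end{equation}
Next, let $g\in\{\varphi,\psi\}$, and suppose that $g'\ge\ell>0$ on $[q-t,q+t]\subset(0,1)$. Then
\begin{equation}\label{N2}
N_{q,M}(u)\ge t\quad\Longrightarrow\quad N_{g(q),M}(g(u))\ge\ell t .
\end{equation}
Indeed, the required bound is clear at points where $|u(x)-q|\ge t$. At any other point, $[u(x-2L),u(x+2L)]$ has a subinterval of length $(t-|u(x)-q|)/M$ that contains $u(x)$. This subinterval lies in $[q-t,q+t]$, where $g$ stretches distances by at least $\ell$.

Choose $0<\ell_1<\psi'(p)$ and $0<\ell_2<\varphi'(\psi(p))$ with $\ell_1\ell_2>1$, then $M$ with $\ell_1\ell_2M\ge M+2$, and then $t>0$ small. If $N_{p,M}(u)\ge t$, two applications each of \eqref{N1} and \eqref{N2} give
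\[
N_{p,M}(Tu)\ge\frac M{M+2}\,N_{p,M+2}(Tu)\ge\frac{M}{M+2}\,\ell_1\ell_2t\ge t .
\]
The property $N_{p,M}(u)\ge t$ holds for $\I_{[0,\infty)}$. It is also preserved by $u\mapsto u(\cdot/\zeta)$ for $0<\zeta<1$.

Let $Y_\zeta$ be the value of the infinite game in which the weights of round $k$ are multiplied by $\zeta^{k-1}$. Then $|Y_\zeta|\le2L/(1-\zeta)$. Its distribution function is a fixed point of $u\mapsto T(u(\cdot/\zeta))$, hence continuous, and it is the pointwise limit of the iterates of this map started at $\I_{[0,\infty)}$. So it satisfies $N_{p,M}\ge t$.

Choose $m_\zeta$ with $\Prob(Y_\zeta\le m_\zeta)=p$, and let $u$ be the distribution function of $Z=Y_\zeta-m_\zeta$. Evaluating the condition $N_{p,M}(u)\ge t$ at $x=\pm2L$ gives
\[
u(4L)\ge p+\frac t{M+1},\qquad u(-4L)\le p-\frac t{M+1}.
\]
With $v_\zeta=(1-\zeta)m_\zeta\in[-2L,2L]$ and independent copies $Z_{ij}$ of $Z$,
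\begin{equation}\label{disc}
Z+v_\zeta\ \stackrel d=\ \max_i\Big(X_i+\min_j(X_{ij}+\zeta Z_{ij})\Big).
\end{equation}
Hence $u(x+4L)\ge f(u(x))$ and $u(-x-4L)\le f(u(-x))$ for $x\ge0$. These bounds do not depend on $\zeta$, so the laws of $Z$ are tight. Let $\zeta\uparrow1$ along a sequence for which they converge and $v_\zeta\to v$. Subtract $v/2$ from all weights and enlarge $L$ accordingly. By \eqref{disc}, the limiting distribution function $F$ satisfies $TF=F$.

It remains to check regularity. The function $KF$ is Lipschitz, and hence so is $\psi(KF)$. The derivative of $K\psi(KF)$ is then a convolution of two square integrable functions. So $F'$ exists, is continuous and vanishes at $\pm\infty$.

If $X\ge0$ almost surely, then $F\le f(F)$, which fails where $0<F<p$. Thus $\Prob(X<0)>0$, and likewise $\Prob(X>0)>0$. The equation $TF=F$ now forces $0<F<1$ everywhere, so the function $\omega$ of Section \ref{sec:pre} is positive. The density of $X+X'$ is continuous, and it is positive on an interval on each side of zero. Its $m$-th convolution power is therefore positive on any given compact set for all large $m$. This is \textbf{W2}. Finally, $F'=A^mF'$ for all $m$, which gives $F'>0$.
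\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Subtracting $v/2$ from all weights turns $V_n$ into $V_n-vn$. By Lemma \ref{lem:wave}, we may thus assume $v=0$ and apply Proposition \ref{prop:main} with $\Lambda=\R$. As before, (ii) yields \eqref{BC}, which now says that $V_n\to V:=W$ almost surely.

The integrals of the two functions in \eqref{defe} are $\E(V-V_n-\delta)_+$ and $\E(V_n-V-\delta)_+$. Put $Z_n=\kappa n(V_n-V)$. By (iii), for $y\ge0$ and both signs,
\[
\E(\pm Z_n-y)_+\to\frac y{e^y-1}=\int_\R\frac{dx}{(1+e^{-x})(1+e^{x+y})}=\E(\mathcal L_1-\mathcal L_2-y)_+ .
\]
These functions of $y$ are convex and the limit is differentiable, so their right derivatives converge for $y>0$. This means that $\Prob(\pm Z_n>y)\to\Prob(\mathcal L_1-\mathcal L_2>y)$, which proves the convergence in distribution. The case $y=0$ gives $\E|Z_n|\to2$.
\end{proof}

\subsection{Weights $\pm1$ on trees of degree at least three}\label{sec:pinned}

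Let $d\ge3$ and let $\mu$ be uniform on $\{-1,1\}$. Write the weights as $1-2\xi$ on the edges used by Max, and as $2\xi-1$ on those used by Min. The variables $\xi$ are independent fair bits, and $V_n=-2R_{2n}$, where
\[
R_0=0,\qquad R_{m+1}=\min_{i\le d}\,(\xi_i-R_m^i)
\]
and $R_m^i$ refers to the subtree of the $i$-th child. The numbers $x_j(m)=\Prob(R_m\ge j)^{1/d}$, $j\in\Z$, satisfy
\[
x_j(m+1)=1-\tfrac12\big(x_{1-j}(m)^d+x_{2-j}(m)^d\big).
\]
For $j\ge1$, set $y_{2j-1}=x_j$ and $y_{2j}=1-x_{1-j}$. Then $y(0)=0$, and one step of the recursion is
\begin{equation}\label{yrec}
y_1\mapsto\frac{1-\varphi(y_1)+\psi(y_2)}2,\qquad
y_k\mapsto\begin{cases}\frac12\big(\varphi(y_{k-1})+\varphi(y_{k+1})\big),&k\text{ even},\\[2pt]
\frac12\big(\psi(y_{k-1})+\psi(y_{k+1})\big),&k\ge3\text{ odd}.\end{cases}
\end{equation}
Let $\chi(s)=\psi(s^d/2)$. Its derivative $\chi'(s)=\frac{d^2}2(s-s^{d+1}/2)^{d-1}$ increases on $[0,0.58]$. Take $a,b,c$ from the following table, and put $\Psi=\psi((a^d+c^d)/2)$.
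\begin{center}
\begin{tabular}{c|ccc|cccc}
$d$&$b$&$a$&$c$&$\Psi\le$&$1-b^d+\Psi\le$&$1-a^d+\chi(b)\ge$&$\Psi+dc^d\le$\\ \hline
$3$&$0.478$&$0.58$&$0.14$&$0.2684$&$1.1592$&$0.9599$&$0.2767$\\
$4$&$0.5$&$0.565$&$0.1$&$0.1890$&$1.1265$&$1.0173$&$0.1894$\\
$\ge5$&$0$&$0.58$&$0.1$&$0.1537$&$1.1537$&$0.93$&$0.1538$
\end{tabular}
\end{center}
For $d\le5$ the entries are obtained by direct evaluation. For $d\ge6$, use $\Psi\le d(a^d+c^d)/2<0.12$.

\begin{lem}\label{lem:box}
For all $m\ge4$, the sequence $y=y(m)$ satisfies
\[
b\le y_1\le a,\qquad \frac{b^d}2\le y_2\le\frac{a^d+c^d}2,\qquad y_k\le c\quad(k\ge3\text{ odd}),\qquad y_k\le c^d\quad(k\ge4\text{ even}).
\]
\end{lem}

\begin{proof}
Since $\psi(s)\le ds$, these conditions are preserved by \eqref{yrec} provided that
\[
1-b^d+\Psi\le2a,\qquad 1-a^d+\chi(b)\ge2b,\qquad \Psi+dc^d\le2c,\qquad dc^d\le c.
\]
All four inequalities follow from the table. For $d\ge5$, the conditions hold at $m=0$. For $d=3$ and $d=4$ they hold at $m=4$, as the following rounded values show. We omit the coordinates that vanish, and $y(1)=(1/2)$ in both cases.
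\begin{center}
\begin{tabular}{c|l|l|l}
$d$&$y(2)$&$y(3)$&$y(4)$\\ \hline
$3$&$(7/16,\,1/16)$&$(0.54614,\,0.04187,\,0.08801)$&$(0.47876,\,0.08179,\,0.06021,\,0.00034)$\\
$4$&$(15/32,\,1/32)$&$(0.53549,\,0.02414,\,0.05963)$&$(0.50545,\,0.04112,\,0.04656,\,0.00001)$
\end{tabular}
\end{center}
This proves the lemma.
\end{proof}

Let $\underline y_k$ and $\overline y_k$ be the lower and upper limits of $y_k(m)$ as $m\to\infty$. We write $g[s,t]$ for the divided difference $(g(t)-g(s))/(t-s)$, with $g[s,s]=g'(s)$. Put
\[
q=\frac d2\,c^{d-1},\qquad\gamma=\frac{dq}2,\qquad\Theta=\frac{1-2\gamma}{1-3\gamma}.
\]
For $d=3$ we have $\gamma=0.0441$ and $\Theta<1.051$. For $d\ge4$ we have $\gamma\le0.004$ and $\Theta<1.005$.

\begin{lem}\label{lem:slope}
We have $\varphi[\underline y_1,\overline y_1]+\Theta\,\chi[\underline y_1,\overline y_1]<2$.
\end{lem}

\begin{proof}
For $d\ge4$, we bound the left-hand side by $\varphi'(a)+\Theta\chi'(a)$. For $d=4$, this is at most $0.7215+1.005\cdot1.2334<1.97$. For $d\ge5$, it is at most $(d+1.005\,d^2/2)\,0.58^{d-1}$, which decreases in $d$ and is below $1.99$ at $d=5$.

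Let $d=3$. We first show that $\underline y_1+\overline y_1\le1.064$. By \eqref{yrec} and Lemma \ref{lem:box}, we have $\psi(y_2(m+1))\le\chi(y_1(m))+\frac32c^3$ for $m\ge4$. Hence
\[
2\overline y_1\le1.0042-\underline y_1^{\,3}+\chi(\overline y_1).
\]
If $\underline y_1+\overline y_1>1.064$, then $\overline y_1\in[0.532,0.58]$ and $H(\overline y_1)\ge0$, where
\[
H(s)=1.0042-2s+\chi(s)-(1.064-s)^3 .
\]
However, $\chi(0.532)<0.2093$ and $\chi'(0.532)<1.0891$, so $H(0.532)<0$ and $H'(0.532)<-0.06$. On $[0.532,0.58]$, bounding each term at the appropriate endpoint gives
\[
H''(s)=\tfrac92(2s-5s^4+2s^7)-6(1.064-s)\le3.62-2.90<1 .
\]
Thus $H'<0$ and $H<0$ on this interval, a contradiction.

The interval $[\underline y_1,\overline y_1]\subset[0.478,0.58]$ therefore has midpoint $t\le0.532$ and half-length $h\le0.051$. So $\varphi[\underline y_1,\overline y_1]=3t^2+h^2<0.8517$. On $[0.478,0.58]$ we have $s^3\in[0.109,0.196]$, and hence $\chi'''(s)=\frac92(2-20s^3+14s^6)<0$. Since $\chi'$ is concave there, $\chi[\underline y_1,\overline y_1]\le\chi'(t)<1.0891$. Finally, $0.8517+1.051\cdot1.0891<1.997$.
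\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs} for $d\ge3$]
Let $p_k=\frac12\varphi[\underline y_k,\overline y_k]$ for odd $k$, and $p_k=\frac12\psi[\underline y_k,\overline y_k]$ for even $k$. Define a positive operator $J$ on bounded sequences by
\[
(Jh)_1=p_1h_1+p_2h_2,\qquad (Jh)_k=p_{k-1}h_{k-1}+p_{k+1}h_{k+1},\quad k\ge2 .
\]
We have $p_k\le d/2$ for even $k$, and $p_k\le q$ for odd $k\ge3$. By \eqref{yrec}, $\underline y_2\ge\varphi(\underline y_1)/2$ and $\overline y_2\ge\varphi(\overline y_1)/2$. As $\psi$ is concave, this gives $p_1p_2\le\frac12\chi[\underline y_1,\overline y_1]$. Lemma \ref{lem:slope} thus shows that $p_1+\Theta p_1p_2<1$.

Choose, in this order, $t$ slightly larger than $\Theta p_1$, then $s$ slightly larger than $dt/(2-4\gamma)$, and then $r$ slightly larger than $2qs$. Since $\gamma<1/4$, we obtain
\begin{equation}\label{five}
p_1+p_2t<1,\qquad p_1+qs<t,\qquad \tfrac d2(t+r)<s,\qquad 2qs<r,\qquad dr<s .
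\end{equation}
Hence $h=(1,t,s,r,s,r,\dots)$ satisfies $Jh\le\varrho h$ for some $\varrho<1$. By \eqref{yrec}, the bounded sequence $D_k=\overline y_k-\underline y_k$ satisfies $D\le JD$. So $D\le J^nD\le C\varrho^nh$ for all $n$, and $D=0$. Every $y_k(m)$ therefore converges, and the divided differences defining $p_k$ are derivatives at the limit.

It remains to compare $R_m$ and $R_{m+1}$ on the same tree. For $m\ge1$, let $\eps_j(m)$ be the probability that exactly one of the events $\{\xi_1-R^1_{m-1}\ge j\}$ and $\{\xi_1-R^1_m\ge j\}$ occurs. These events have probabilities $x_j(m)$ and $x_j(m+1)$. Let $\tilde\eps_j(m)$ be the probability that exactly one of $\{R_m\ge j\}$ and $\{R_{m+1}\ge j\}$ occurs. A union bound over the children, and conditioning on $\xi_1$, give
\[
\tilde\eps_j(m)\le d\max\{x_j(m),x_j(m+1)\}^{d-1}\eps_j(m),\qquad \eps_j(m+1)=\tfrac12\big(\tilde\eps_{1-j}(m)+\tilde\eps_{2-j}(m)\big).
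\]
List the indices $j$ in the order $1,0,2,-1,3,\dots$, as in the definition of $y$. Then $\eps(m+1)\le J_m\,\eps(m)$, where $J_m$ has the same form as $J$. Its first two coefficients converge to $p_1$ and $p_2$. For $m\ge4$, its coefficients obey the same bounds $d/2$ and $q$ as those of $J$. The inequalities \eqref{five} are strict, so $J_mh\le\varrho'h$ for some $\varrho'<1$ and all large $m$.

Thus $\sup_j\eps_j(m)$ decays exponentially. Since $|R_m|\le m$, so does $\Prob(R_m\ne R_{m+1})$. By the Borel--Cantelli lemma, $V_n=-2R_{2n}$ is almost surely eventually equal to some $V$. Moreover, $\Prob(V_n\ne V)\le\sum_{m\ge2n}\Prob(R_m\ne R_{m+1})$, which is exponentially small.
\end{proof}

\end{document}
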